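\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator*{\Res}{Res}

\title[Darboux deformations of the Bessel kernel]{The differential operators that commute with the Darboux deformations of the Bessel kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singular functions of a time-and-band limiting problem are best computed from a differential operator that commutes with the integral one, and one wants its order to be as low as possible. F.~A.~Gr\"unbaum found such operators, of orders $4$, $6$, $10$ and $14$, for the first four deformations of the Bessel kernel along the master symmetries of the Korteweg-de Vries equation.

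We treat the whole hierarchy. After $m\le\nu$ Darboux steps from the Bessel operator of index $\nu$ there is a commuting operator of every even order from $2m\nu+2$ on. These operators come from a determinantal formula, they are sums of polynomials in Slepian's operators, and they depend polynomially on all the parameters. For generic parameters they span, together with the identity, all commuting differential operators, so the order $2m\nu+2$ is optimal. An example shows that genericity cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

We first recall the classical commuting pair, then its deformations and what is known about them. The new results are listed at the end of the section.

\subsection{Time-and-band limiting and the Bessel kernel}

The eigenvalues of a time-and-band limiting operator cluster so tightly that its eigenfunctions are hard to compute directly. D.~Slepian and H.~Pollak \cite{SP} avoided the difficulty by means of a commuting differential operator. In the radial version of the problem one starts from
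\[
L_\mu=-\partial_x^2+\frac{\mu^2-1/4}{x^2},\qquad f_\mu(x,z)=\sqrt{xz}\,J_\mu(xz),\qquad L_\mu f_\mu=z^2f_\mu .
\]
Slepian \cite{S} showed that the operator with kernel $\int_0^Tf_\mu(x,z)f_\mu(x,w)\,dx$ on the interval $(0,G)$ commutes with
\begin{equation}\label{slep}
\bA_\mu=-D(G^2-z^2)D+T^2z^2+G^2\,\frac{\mu^2-1/4}{z^2},\qquad D=\frac{d}{dz}.
\end{equation}
The same pair appears in random matrix theory, see \cite{TW}.

\subsection{The master symmetries and earlier work}

J.~Duistermaat and F.~A.~Gr\"unbaum \cite{DG} classified the Schr\"odinger operators whose eigenfunctions also satisfy a differential equation in $z$. One of their two nonclassical families is swept out by the master symmetries of the Korteweg-de Vries equation, as J.~Zubelli and F.~Magri showed in \cite{ZM}. To describe this family fix integers $1\le m\le\nu$ and put
\[
k=\nu+m,\qquad \epsilon=\nu-m,\qquad n=m\nu .
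\]
After $m$ steps of the Darboux process, recalled in Section 2, the pair $L_\nu$, $f_\nu$ becomes
\[
L=L_\epsilon-2\partial_x^2\log p(x^2),\qquad L\psi(x,z)=z^2\psi(x,z).
\]
Here $p$ is a monic polynomial of degree $n$ that depends on $m$ free parameters $t_\nu,\dots,t_{k-1}$. We take $G,T>0$ with $p(x^2)\ne0$ for $0<x\le T$, and we set
\begin{equation}\label{ker}
K(z,w)=\int_0^T\psi(x,z)\psi(x,w)\,dx,\qquad \bK f(z)=\int_0^GK(z,w)f(w)\,dw .
\end{equation}

Extending \cite{G96}, Gr\"unbaum \cite{G21} considered $(\nu,m)=(1,1)$, $(2,1)$, $(2,2)$ and $(3,2)$. By symbolic computation he found commuting operators of orders $4$, $6$, $10$ and $14$. He observed that they are polynomials in those $\bA_\mu$ for which $\mu$ has the parity of $k$, with coefficients that are polynomials in the parameters.

The existence of \emph{some} commuting operator is known in much greater generality. Following a plan announced in \cite{GY}, W.~R.~Casper and M.~Yakimov \cite{CY} proved it for all self-adjoint bispectral Darboux transformations of the exponential, Airy and Bessel functions. Their proof is a dimension count, which bounds the order by $2d_1d_2$ for a transformation of bidegree $(d_1,d_2)$. The transformation above has $d_1=m$ and $d_2\ge 2n$, so this bound is at least $4m^2\nu$. The count gives no formula and no lower bound. The study of the full algebra of commuting operators was begun in \cite{CGYZ}, with two families of examples of Airy type.

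\subsection{The new results}

We say that a differential operator $R$ with coefficients in $C^\infty(0,G]$ \emph{commutes with} $\bK$ if $R\bK f=\bK Rf$ for all $f\in C^\infty(0,G]$ that vanish near $0$. This amounts to the identity for the kernel and the condition at the endpoint that are used in \cite{G21}, see Section 3. Let $\cA$ be the set of all such operators. We prove the following for all $\nu$ and $m$.

\begin{enumerate}
\item[(a)] For all values of the parameters, $\cA$ is a commutative algebra, and each of its elements is a sum $\sum_{j=0}^mP_j(\bA_{k-2j})$ of polynomials in one variable (Theorem \ref{thm:form}).
\item[(b)] For all values of the parameters and every $\ell\ge n+1$, $\cA$ contains an explicitly constructed operator $\bA_k^\ell+\cdots$ of order $2\ell$. It depends polynomially on $G$, $T$ and the $t_j$ (Theorem \ref{thm:exist}).
\item[(c)] If $p$ has $n$ distinct nonzero roots, as it does for generic $t_j$, then for each $T$ and all but finitely many $G$ these operators and the identity form a basis of $\cA$. The lowest positive order is then exactly $2m\nu+2$ (Theorem \ref{thm:sharp}). There are no exceptional $G$ when $m=1$, but there can be when $\nu=m=2$ (Theorem \ref{thm:exc}).
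\end{enumerate}

The eigenfunctions of $\bK$ do not vanish near $z=0$, and for such functions a boundary term can appear there. Theorem \ref{thm:mass} shows that it is cancelled by an explicit point mass at the origin.

The description of Darboux transformations by local conditions in the spectral variable goes back to \cite{DG,W,BHY}, and the use of boundary terms to select commuting operators is in \cite{GY,CY}. The main new step is in Section 5.2, where the commutator $[z^{-2},R]$ is obtained from Cramer's rule over the ring of polynomials in one Slepian operator.

\section{The Darboux process}

Throughout the paper
\[
v=z^2,\qquad s=1/v,\qquad t(v)=t_\nu v^\nu+\dots+t_{k-1}v^{k-1}.
\]
The classical series for the Bessel functions give
\[
f_\nu=z^{1/2+\nu}\beta,\qquad g_\nu:=\pi\sqrt{xz}\,Y_\nu(xz)=z^{1/2-\nu}\bigl(\alpha+v^\nu\beta\log v\bigr).
\]
Here $\alpha=\sum\alpha_i(x)v^i$ and $\beta=\sum\beta_i(x)v^i$ are entire in $v$. They solve $L_\nu y=vy$, their Wronskian in $x$ is $\Wr(\beta,\alpha)=2$, and
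\[
\beta_i=\frac{(-1)^i\sqrt x\,(x/2)^{2i+\nu}}{i!\,(\nu+i)!},\qquad
\alpha_i=-\frac{(\nu-i-1)!}{i!}\sqrt x\,(x/2)^{2i-\nu}\quad(i<\nu).
\]
Define $\varphi_i(x)$ by
\begin{equation}\label{chain}
\beta-v^{-\nu}t(v)\,\alpha=\sum_{i\ge0}\varphi_i\,v^i ,
\end{equation}
so that $L_\nu\varphi_0=0$ and $L_\nu\varphi_i=\varphi_{i-1}$. Put $\theta_j=x^{j^2/2}$ for $j=\nu-1,\nu$, and
\[
\theta_{\nu+j}=x^{\nu^2/2}\Wr(\varphi_0,\dots,\varphi_{j-1}),\qquad 1\le j\le m .
\]

Let $U_j$ be the monic operator of order $j$ that kills $\varphi_0,\dots,\varphi_{j-1}$. We use the standard description of iterated Darboux steps, see \cite{C,AM}. The operator $U_j$ intertwines $L_\nu$ with
\[
L^{(j)}=L_0-2\partial_x^2\log\theta_{\nu+j}.
\]
The function $U_j\varphi_j=\theta_{\nu+j+1}/\theta_{\nu+j}$ is killed by $L^{(j)}$, and
\begin{equation}\label{step}
U_{j+1}=\Bigl(\partial_x-\partial_x\log\frac{\theta_{\nu+j+1}}{\theta_{\nu+j}}\Bigr)U_j .
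\end{equation}
Each step multiplies the Wronskian of two solutions with eigenvalue $v$ by $v$. We set
\[
U=U_m,\qquad L=L^{(m)},\qquad \psi=z^{-m}Uf_\nu=z^{1/2+\epsilon}\,U\beta .
\]

For $i<m$ the function $\varphi_i$ is a combination of the powers $x^{1/2-\nu+2l}$ with $0\le l\le\nu+i$, and its top coefficient is a nonzero number. Reading off the highest and lowest terms of the Wronskian we get
\[
\theta_k=\mathrm{const}\cdot x^{\epsilon^2/2}\,p(x^2),
\]
where $p$ is monic of degree $n$ and $p(0)$ is a nonzero multiple of $t_\nu^m$.

The kernel of $L^{(j)}$ is spanned by the two functions $\theta_{\nu+j\pm1}/\theta_{\nu+j}$, which behave like $x^{1/2\pm(\nu+j)}$ at infinity. It contains $U_j\alpha_0$, which by \eqref{step} behaves like $x^{1/2-\nu-j}$. Now $t_{\nu+j}$ enters $\varphi_j$ only through the term $-t_{\nu+j}\alpha_0$. Hence for $\nu\le j<k$ there are nonzero constants $c_j,c_j'$ with
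\begin{equation}\label{rec}
\theta_{j+1}'\theta_{j-1}-\theta_{j+1}\theta_{j-1}'=c_j\theta_j^2,\qquad
\theta_{j+1}=\theta_{j+1}\big|_{t_j=0}+c_j't_j\theta_{j-1}.
\end{equation}
For $\nu=\lceil k/2\rceil$ this identifies $\theta_k$ with the function of the same name in \cite{DG,G21}, up to constant factors in $\theta_k$ and in the $t_j$. If $t_\nu=0$ the first step leads to $L_{\nu+1}$, and $(\nu,m)$ can be replaced by $(\nu+1,m-1)$.

For generic parameters $p$ has $n$ distinct nonzero roots. Indeed, the second relation in \eqref{rec} shows by induction that generically $\theta_j$ and $\theta_{j+1}$ have no common nonzero root. By the first relation, a multiple nonzero root of $\theta_k$ would be a root of $\theta_{k-1}$.

Finally, \eqref{step} shows that near $x=0$ the function $\psi$ is $x^{1/2+\epsilon}$ times an even analytic function of $x$. So the integral \eqref{ker} converges, and Green's formula has no contribution from $x=0$. With $v'=w^2$ we obtain
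\begin{equation}\label{CD}
K(z,w)=\frac{F_1(z)F_2(w)-F_2(z)F_1(w)}{v-v'},
\end{equation}
where $F_1(z)=\psi(T,z)$ and $F_2(z)=\partial_x\psi(T,z)$.

\section{Commutativity as a local problem}

In this section we reduce commutativity to three conditions, at $z=0$, $z=\infty$ and $z=G$. We write $\cD$ for the algebra generated by $v$, $s$ and $zD$, and $R^*$ for the formal adjoint of $R$ with respect to $dz$.

\subsection{The functions $F_1$ and $F_2$}

Since $f_\nu$ depends only on $xz$, the vector $(f_\nu,\partial_xf_\nu)$ at $x=T$ satisfies a first order system for $zD$ whose matrix is polynomial in $v$ and has trace $1$. The vector $F=(F_1,F_2)$ is obtained from it by $z^{-m}$ times a matrix that is polynomial in $v$ and has determinant $v^m$. Therefore
\begin{equation}\label{sys}
zDF=C(v)F,\qquad \operatorname{tr}C=1,
\end{equation}
where the entries of $C$ lie in $\C[v,s]$. The ratio $F_1/F_2$ is transcendental over $\C(v)$, because $\partial_xf_\nu/f_\nu$ has infinitely many poles in $z$. Thus $\cD$ acts on $\cM=\cM^+\oplus\cM^-$, where
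\[
\cM^+=\C[v]F_1\oplus\C[v]F_2,\qquad \cM^-=s\C[s]F_1\oplus s\C[s]F_2 .
\]
If we replace $f_\nu$ by another solution of Bessel's equation, convergent or formal, we get a $\cD$-linear map defined on $\C(v)F_1\oplus\C(v)F_2$. We use two such maps.

The first one, $\iota_0$, replaces $f_\nu$ by $g_\nu$. It takes values in
\[
\cL=\{z^{1/2-k}(A+B\log v):A,B\in\C((v))\}.
\]
With $\cO=\C[[v]]$, consider the subspace
\begin{equation}\label{W}
W=\{z^{1/2-k}(A+B\log v):A,B\in\cO,\ B\equiv t(v)A \bmod v^k\}.
\end{equation}
It is a free $\cO$-module with basis
\[
\xi_1=z^{1/2-k}(1+t(v)\log v),\qquad \xi_2=z^{1/2+k}\log v .
\]
For $\iota_0F_1$ the pair $(A,B)$ is $(U\alpha,v^\nu U\beta)$ at $x=T$, and for $\iota_0F_2$ it is the $x$-derivative of this pair. Both lie in $W$, by \eqref{chain}. The determinant of the two pairs is $-2v^k$, so they too form a basis of $W$.

The second map, $\iota_\infty$, replaces $f_\nu$ by the formal solution $e^{ixz}(1+O(1/xz))$. Then $\iota_\infty F_1$ and $\iota_\infty F_2$ start with nonzero multiples of $e^{iTz}$ and $ze^{iTz}$. Put
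\[
W_\infty=e^{iTz}z^{-1}\C[[z^{-1}]] .
\]
For $a,b\in\C(v)$ we conclude that
\begin{equation}\label{loc}
\begin{aligned}
\iota_0(aF_1+bF_2)\in W&\iff a,b\text{ are regular at }v=0,\\
\iota_\infty(aF_1+bF_2)\in W_\infty&\iff a,b\text{ vanish at }v=\infty .
\end{aligned}
\end{equation}
Moreover $\iota_0\cM^+$ is dense in $W$ and $\iota_\infty\cM^-$ is dense in $W_\infty$, in the sense of formal series. Hence $R\in\cD$ preserves $\cM^+$ exactly when it preserves $W$, and it preserves $\cM^-$ exactly when it preserves $W_\infty$.

\subsection{The identity for the kernel}

Suppose that $R$ has order $r$ and commutes with $\bK$. Functions with compact support in $(0,G)$ give
\begin{equation}\label{id}
R_zK(z,w)=R_w^*K(z,w).
\end{equation}
For a general $f$ there remains the boundary term $\sum_jb_j(f)\,\partial_w^jK(z,G)$ from the integration by parts, and it must vanish. Since $F(G)\neq0$ by \eqref{sys}, the coefficient vector of $\partial_w^jK(z,G)$ with respect to $F_1(z),F_2(z)$ has a pole of order exactly $j+1$ at $v=G^2$. So all the $b_j(f)$ vanish, and we say that $R$ has \emph{no boundary term at $G$}. Conversely, this property and \eqref{id} imply commutativity.

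We now draw the consequences of \eqref{id}. Let $V$ be the span of the $v^jF_i$ with $0\le j\le r$ and $i=1,2$. By \eqref{CD} the function $(v-v')^{r+1}R_zK$ lies in $V$ as a function of $w$. By \eqref{id} it also lies in $V$ as a function of $z$. So it lies in $V\otimes V$. Comparing the coefficients of $F_1(w)$ and $F_2(w)$ gives
\[
R\,\frac{F_i}{v-v'}=\frac{P_{i1}(v,v')F_1+P_{i2}(v,v')F_2}{(v-v')^{r+1}},
\]
with polynomials $P_{ij}$ of degree at most $r$ in each variable. Expanding at $v'=\infty$ and at $v'=0$ we see that $R$ preserves $\cM^+$ and $\cM^-$.

Write $R=\sum a_j(d/dv)^j$. Commuting $r$ times with $v$ shows that multiplication by $a_r$ preserves $\cM$. So $a_rF=C_1F$ for a matrix $C_1$ over $\C[v,s]$. If $C_1$ were not scalar, $F_1/F_2$ would satisfy a nontrivial equation of degree at most two. Hence $a_r\in\C[v,s]$, and induction on the order gives $R\in\cD$.

For the converse we claim that, for every $R\in\cD$,
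\[
E_R:=(R_z-R_w^*)K\in\cM\otimes\cM .
\]
Since $E_{RS}=R_zE_S+S^*_wE_R$, it is enough to look at generators. The claim is clear for $v$ and $s$. For $R=zD$, \eqref{CD} and \eqref{sys} give
\[
E_R=(\operatorname{tr}C-1)K+\det\Bigl(F(z),\,\frac{C(v')-C(v)}{v-v'}\,F(w)\Bigr),
\]
and the claim follows because $\operatorname{tr}C=1$.

Suppose now that $R\in\cD$ preserves $W$ and $W_\infty$, and fix $w>0$. The coefficients of $F_1(z),F_2(z)$ in $K$ and in $R_w^*K$ are regular at $v=0$ and vanish at $v=\infty$. By \eqref{loc} the same holds for $R_zK$, and hence for $E_R$. But the coefficients in $E_R$ are Laurent polynomials, so $E_R=0$. We have proved the following criterion.

\begin{theorem}\label{thm:crit}
A differential operator commutes with $\bK$ if and only if it belongs to $\cD$, preserves $W$ and $W_\infty$, and has no boundary term at $G$.
\end{theorem}

\section{The algebra generated by Slepian's operators}

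Only the condition on $W$ involves the deformation parameters. Let $\cB$ be the algebra of all $R\in\cD$ that preserve $W_\infty$ and have no boundary term at $G$. We put
\[
h=G^{-2},\qquad\kappa=hT^2,
\]
\[
H_\mu=h\bA_\mu=-D(1-hv)D+\kappa v+(\mu^2-\tfrac14)s,\qquad H=H_\epsilon,
\]
\[
\Pi=[s,H]=-4(s^2-hs)\,zD+6s^2-2hs .
\]
The formula $\bA_\mu=z(D^2+T^2)z-G^2D^2+G^2(\mu^2-\frac14)s$ shows that $\bA_\mu$ preserves $W_\infty$. So $s$, $\Pi$ and all the $H_\mu$ belong to $\cB$.

\subsection{A basis}

Let $R\in\cB$ have order $r$ and leading term $a(z)D^r$. Then $a$ is a Laurent polynomial with the parity of $r$.

Put $y=G-z$, let $j$ be the order of vanishing of $a$ at $y=0$, and suppose that $q=r-j>0$. In the Taylor expansion of $R$, the terms that lower the degree in $y$ by $q$ add up to $\partial_y^q\rho(y\partial_y)$, where $\rho$ is a polynomial of degree $j$. For $0\le l<q$ they contribute $l!\,\rho(l)\,\delta^{(q-1-l)}(y)$ to the distribution $R(y_+^l)$, and no other term can cancel this. The absence of a boundary term means that no derivative of $\delta$, nor $\delta$ itself, occurs. So $\rho$ has $q$ roots and $q\le j$. In all cases $j\ge\lceil r/2\rceil$.

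The argument at infinity is similar. Let $N$ be the largest degree of the coefficients of $R$, and let $z^N\pi(D)$ be the corresponding part of $R$. By parity, $iT$ and $-iT$ have the same multiplicity $j$ as roots of $\pi$, so $2j\le r$. Suppose that $q=N-j>0$. The terms of $e^{-iTz}Re^{iTz}$ that raise the degree by $q$ add up to $z^q\rho(zD)$, with $\rho$ of degree $j$. Since $W_\infty$ is preserved, $\rho$ vanishes at $-1,\dots,-q$, and so $q\le j$. In all cases $\deg a\le N\le2j\le2\lfloor r/2\rfloor$.

It follows that for some polynomial $b$
\[
a=(1-hv)^jb(s)\ \text{ if }r=2j,\qquad a=z^{-3}(1-hv)^{j+1}b(s)\ \text{ if }r=2j+1 .
\]
Up to constants these are the leading coefficients of $b(s)H^j$ and $b(s)\Pi H^j$. By induction on the order, the operators
\begin{equation}\label{basis}
s^iH^j,\qquad s^i\,\Pi\,H^j,\qquad i,j\ge0,
\end{equation}
form a basis of $\cB$. In particular $\cB$ is generated by $s$ and $H$, and it is closed under adjoints.

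\subsection{Symbols and weights}

Let $e_\sigma=z^{\sigma+1/2}$. Every $R\in\cD$ acts by a finite sum
\[
Re_\sigma=\sum_jr_j(\sigma)\,e_{\sigma-2j}
\]
with polynomials $r_j$. The largest $d$ with $r_d\ne0$ will be called the \emph{depth} of $R$, and $r_d$ its \emph{symbol}. The symbol of $R^*$ is $r_d(2d-2-\sigma)$. For instance,
\begin{equation}\label{tri}
H_\mu e_\sigma=(\mu^2-\sigma^2)e_{\sigma-2}+h\bigl((\sigma+1)^2-\tfrac14\bigr)e_\sigma+\kappa e_{\sigma+2},
\end{equation}
so $H_\mu^d$ has depth $d$ and symbol
\begin{equation}\label{symb}
\prod_{i=0}^{d-1}\bigl(\mu^2-(\sigma-2i)^2\bigr).
\end{equation}
The operator $\Pi$ has depth $2$ and symbol $4(1-\sigma)$.

The elements of \eqref{basis} of depth $d$ have symbols that do not depend on $h$ and $\kappa$, one in each of the degrees $0,1,\dots,2d-2$ and $2d$. These symbols form a basis of the space $\cP_d$ of polynomials of degree at most $2d$ whose expansion in powers of $\sigma-d+1$ has no term of degree $2d-1$. So an element of $\cB$ of depth $d$ involves only basis elements of depth at most $d$, and its order is at most $2d$.

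The coordinates of an element of $\cB$ are found by subtracting off symbols one at a time. Hence they are polynomial in the parameters whenever the operator is. From now on we allow arbitrary complex $h$ and $\kappa$, and we define $\cB$ as the span of \eqref{basis}. By polynomiality it is still an algebra closed under adjoints. In agreement with Theorem \ref{thm:crit} we put
\[
\cA=\{R\in\cB:RW\subset W\}.
\]

We give $s$ and $h$ the weight $1$, $\kappa$ the weight $2$, $t_j$ the weight $j$, and $zD$ and $\log v$ the weight $0$. Then $H_\mu$, $\Pi$ and $t(v)$ are homogeneous of weights $1$, $2$ and $0$. All the parameters have positive weight. So an operator of weight $\ell$ that is polynomial in the parameters has depth at most $\ell$, and its component $r_\ell$ does not depend on them.

\subsection{The action on $\cL$}

For integers $a\le b$ with the parity of $k$ put
\[
W(a,b)=\cO e_a+\cO e_b\log v\subset\cL .
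\]
Differentiation in $\sigma$ gives $R(e_\sigma\log v)=\sum_j\bigl(r_j(\sigma)\log v+2r_j'(\sigma)\bigr)e_{\sigma-2j}$. Therefore $R$ maps $W(a,b)$ into $W(a',b')$ if and only if every $r_j$ is divisible by
\begin{equation}\label{div}
\prod_{a\le c<a'+2j}(\sigma-c)\prod_{b\le c<b'+2j}(\sigma-c),
\end{equation}
where $c$ runs over integers with the parity of $k$. In particular $H_\mu$ preserves $W(-\mu,\mu)$ when $\mu\ge0$ has this parity.

We also need the nondegenerate skew form on $\cL$ given, in terms of the pairs $(A,B)$, by
\[
\omega(\phi,\tilde\phi)=\Res_{v=0}\,v^{-k}(A\tilde B-B\tilde A)\,dv .
\]
The operator $zD$ sends $(A,B)$ to $(\vartheta A+2B,\vartheta B)$, where $\vartheta=2v\partial_v+\frac12-k$. From this one checks on generators that $\omega(R\phi,\tilde\phi)=\omega(\phi,R^*\tilde\phi)$ for all $R\in\cD$. We have
\begin{equation}\label{om}
\omega(a\xi_1+b\xi_2,\tilde a\xi_1+\tilde b\xi_2)=\Res_{v=0}\,(a\tilde b-b\tilde a)\,dv .
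\end{equation}
So $W^\perp=W$ and $(sW)^\perp=vW$. In the same way the space $W^0:=W(-\epsilon,\epsilon)$ is its own orthogonal complement.

\section{Commuting differential operators}

\subsection{Their general form}

Let $R\in\cA$ have depth $d$. By \eqref{W}, the lowest order terms of the elements of $W$ are exactly the homogeneous elements of $W(-k,k)$. So the part of $R$ of depth $d$ preserves $W(-k,k)$. By \eqref{div} the symbol of $R$ is divisible by that of $H_k^d$, which already has degree $2d$. Thus
\begin{equation}\label{top}
R=cH_k^d+\text{terms of smaller depth},\qquad c\ne0,
\end{equation}
and $R$ has order $2d$.

Since $W^\perp=W$, the operator $R-R^*$ also lies in $\cA$. A nonzero antisymmetric operator has odd order, so $R=R^*$. For $R,S\in\cA$ this gives $RS=(RS)^*=SR$.

Next let $\mathcal S$ be the space of symmetric elements of $\cB$ that map $W(-\epsilon,k)$ into $W(-k,\epsilon)$. The space $W$ lies between these two spaces, and so does $W(-\mu,\mu)$ for $\mu=\epsilon,\epsilon+2,\dots,k$. Hence $\mathcal S$ contains $\cA$ and all the powers of these $H_\mu$.

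The symbol of an element of $\mathcal S$ of depth $d$ has degree at most $2d$ and is invariant under $\sigma\mapsto2d-2-\sigma$. By \eqref{div} it is divisible by a fixed invariant polynomial of degree $2\max(d-m,0)$. So these symbols span a space of dimension at most $\min(d,m)+1$.

On the other hand \eqref{symb} is a polynomial of degree $d$ in $\mu^2$ whose coefficients have distinct degrees in $\sigma$. By the Vandermonde determinant, the symbols of the operators
\begin{equation}\label{Sbasis}
H_{k-2j}^d,\qquad 0\le j\le\min(d,m),
\end{equation}
are linearly independent. By induction on the depth, the operators \eqref{Sbasis} with $d\ge0$ form a basis of $\mathcal S$. This proves statement (a).

\begin{theorem}\label{thm:form}
The algebra $\cA$ is commutative. Every nonzero $R\in\cA$ is symmetric, has an even order $2d$, and can be written as
\[
R=P_0(\bA_k)+P_1(\bA_{k-2})+\dots+P_m(\bA_\epsilon),
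\]
where $P_0$ has degree $d$ and the other polynomials have smaller degree.
\end{theorem}

\subsection{The construction}

Fix $\ell\ge n+1$. We first find operators that map $W^0$ into $sW$. From them we build an operator $Q$, and then we solve the equation $[s,R]=Q$.

Give $\lambda$ the weight $1$. By \eqref{tri}, the method of Frobenius yields two formal solutions of $Hy=\lambda y$,
\[
y_1=\sum_{j\ge0}b_j\,e_{2j+\epsilon},\qquad y_2=\sum_{j\ge0}a_j\,e_{2j-\epsilon}+\gamma\,y_1\log v .
\]
We normalize them by $b_0=1$ and $a_\epsilon=0$, together with $a_0=1$ if $\epsilon>0$ and $\gamma=1$ if $\epsilon=0$. Then $a_j$, $b_j$ and $\gamma$ belong to $\mathbb Q[\lambda,h,\kappa]$ and have weights $j$, $j$ and $\epsilon$. For all $b_j$, for $\gamma$, and for the $a_j$ with $j<\epsilon$, the degree in $\lambda$ equals the weight.

So the coefficient of $\lambda^j$ in $y_1$ starts with a nonzero multiple of $e_{2j+\epsilon}$. The coefficient of $\lambda^j$ in $y_2$ starts with a nonzero multiple of $e_{2j-\epsilon}$ if $j<\epsilon$, and of $e_{2j-\epsilon}(\log v+\mathrm{const})$ if $j\ge\epsilon$. These coefficients therefore span a dense subspace of $W^0$.

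Let $X_1,\dots,X_{2m+2}$ be the operators
\[
1,\ s,\ \dots,\ s^{m+1},\qquad \Pi,\ s\Pi,\ \dots,\ s^{m-1}\Pi ,
\]
and let $w_i$ be the weight of $X_i$. Each $X_i$ lies in $s^{m+1}(\C[v]+\C[v]zD)$. So there are $A_i,B_i\in\C[\lambda][[v]]$, of weight $w_i-m-1$, with
\[
vX_iy_1=z^{1/2-k}v^\epsilon B_i,\qquad vX_iy_2=z^{1/2-k}\bigl(A_i+\gamma v^\epsilon B_i\log v\bigr).
\]
Let $M(\lambda)$ be the $2m\times(2m+2)$ matrix whose $i$-th column consists of
\begin{equation}\label{M}
\begin{aligned}
&\text{the coefficients of }1,v,\dots,v^{m-1}\text{ in }B_i,\ \text{ and}\\
&\text{the coefficients of }v^\nu,\dots,v^{k-1}\text{ in }\gamma v^\epsilon B_i-t(v)A_i .
\end{aligned}
\end{equation}
For $u\in\C[\lambda]^{2m+2}$ put $Y_u=\sum_iX_i\,u_i(H)\in\cB$. We claim that
\begin{equation}\label{Yu}
Mu=0\quad\Longrightarrow\quad Y_uW^0\subset sW .
\end{equation}
To see this let $A=\sum u_iA_i$ and $B=\sum u_iB_i$. The first $m$ equations say that $v^\nu$ divides $v^\epsilon B$. As $2\nu\ge k$, we get $t(v)v^\epsilon B\equiv0\bmod v^k$, which means $vY_uy_1\in W$. With the last $m$ equations we also get $\gamma v^\epsilon B\equiv t(v)A\bmod v^k$, which means $vY_uy_2\in W$. Taking the coefficients of the powers of $\lambda$ proves \eqref{Yu}.

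Let $\Delta_{ij}(\lambda)$ be the determinant of the square matrix obtained by appending the $i$-th and the $j$-th unit rows to $M$. Define
\begin{equation}\label{Q}
Q=\sum_{i,j}X_i\,\Delta_{ij}(H)\,H^{\ell-n}\,X_j^* .
\end{equation}
This is an antisymmetric element of $\cB$, and it is polynomial in the parameters. An entry of $M$ that is a coefficient of $v^j$ in column $i$ has weight $w_i-m-1+j$, and $\sum w_i=m^2+3m+1$. Adding up, we find that $\Delta_{ij}$ has weight $n+1-w_i-w_j$. So $Q$ has weight $\ell+1$.

The rows and the columns of the matrix $\Delta$ lie in $\ker M$. For fixed values of the parameters this kernel is a direct summand of $\C[\lambda]^{2m+2}$. Hence $\Delta$ is a sum of matrices $u\tilde u^{\mathsf T}$ with $u,\tilde u\in\ker M$, and $Q$ is a sum of operators $Y_uH^{\ell-n}Y_{\tilde u}^*$. By \eqref{Yu}, the adjoint $Y_{\tilde u}^*$ maps $(sW)^\perp=vW$ into $(W^0)^\perp=W^0$. Since $H$ preserves $W^0$, we conclude that
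\begin{equation}\label{vQv}
vQv\,W\subset W .
\end{equation}

We now solve $[s,R']=Q$ with $R'\in\cB$ symmetric. The symbol of an antisymmetric element of $\cB$ of depth $d+1$ lies in $\cP_{d+1}$ and is odd in $\sigma-d$. So its degree is at most $2d-1$. Taking the commutator with $s$ turns a nonconstant symbol $r(\sigma)$ into $r(\sigma)-r(\sigma-2)$. Thus the antisymmetric operators
\[
[s,\ s^{d-j}H^j+H^js^{d-j}],\qquad 1\le j\le d,
\]
have depth $d+1$ and symbols of degrees $1,3,\dots,2d-1$. Subtracting off symbols we find $R'$. It has weight $\ell$ and is polynomial in the parameters.

By \eqref{vQv} the operator $[R',v]=vQv$ preserves $W$. So $R'$ induces a $\C[v]$-linear map $W\to\cL/W$. This map kills $v^NW$ for large $N$, and hence it is $\cO$-linear. In the basis $\xi_1,\xi_2$ it is given by a $2\times2$ matrix with entries in $s\C[s]$. Since $R'$ is symmetric, \eqref{om} shows that this matrix equals its own adjugate. It is therefore a scalar $\rho(s)$, namely the polar part of the coefficient of $\xi_1$ in $R'\xi_1$. We obtain
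\begin{equation}\label{R}
R=R'-\rho(s)\in\cA,\qquad [s,R]=Q .
\end{equation}
The operator $R$ has weight $\ell$, and it is a polynomial in $h$, $\kappa$ and the $t_j$ with rational coefficients.

\subsection{The order of the operator}

We must show that the component $r_\ell$ of $R$ is not zero. It does not depend on the parameters. So it is enough to prove that $Q\ne0$ when $h$, $\kappa$ and all the $t_j$ vanish, and we assume this until the nonvanishing is established.

Now $sW=W(-k-2,k-2)$. The equation $Mu=0$ says that $v^{2m}$ divides $B$, and so does the condition $Y_uy_2\in sW$. Thus \eqref{Yu} is an equivalence. The map $u\mapsto Y_u$ is injective by \eqref{basis}, and $\ker M$ is graded by the weight of $Y_u$.

By \eqref{div}, an element of $\cB$ of weight $d\ge m+1$ maps $W^0$ into $sW$ exactly when its symbol is divisible by a certain polynomial of degree $(d-m-1)+(d+m-1)=2d-2$. The multiples of this polynomial form a subspace of $\cP_d$ of dimension two. It follows that $\ker M$ has rank two. So $M$ has rank $2m$, and $\Delta\ne0$.

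Every element of $\cB$ of weight $m+1$ has the form $Y_u$. We may therefore choose $u_1,u_2\in\ker M$ so that the corresponding operators $Y_1,Y_2$ have weight $m+1$ and symbols
\[
Z(\sigma)=\prod_{i=0}^{2m-1}(\sigma-\epsilon-2i)\qquad\text{and}\qquad Z(\sigma)\,\sigma\,(\sigma+2n-4m).
\]
The second polynomial does lie in $\cP_{m+1}$, because the sum of its $2m+2$ roots is
\[
2m\epsilon+2m(2m-1)+4m-2n=(2m+2)m .
\]
The vectors $u_1,u_2$ have the same weight and are independent over $\C$, so they are independent over $\C(\lambda)$. Comparing weights we get, with $c\ne0$,
\[
\Delta=c\,\lambda^{n-2m-1}(u_1u_2^{\mathsf T}-u_2u_1^{\mathsf T}),
\]
\[
Q=c\,(Y_1H^qY_2^*-Y_2H^qY_1^*),\qquad q=\ell-2m-1 .
\]

We apply $Q$ to $e_\sigma$ with $\sigma$ not an integer. On such functions $H$ is invertible, so a negative $q$ does no harm. The symbols of $Y_1,Y_2$ are evaluated at $\sigma_1=2m-\sigma$ in the right-hand factors, and at $\sigma_2=\sigma-2m-2-2q$ in the left-hand ones. Up to a nonzero factor, $Qe_\sigma$ is $e_{\sigma-2\ell-2}$ times
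\[
Z(\sigma_1)Z(\sigma_2)(\sigma_1-\sigma_2)(\sigma_1+\sigma_2+2n-4m).
\]
The last factor equals $2(n-\ell)$. Since $\ell>n$, we have $Q\ne0$.

We return to arbitrary parameters. By \eqref{top} we can divide $R$ by a nonzero rational number to get an operator
\[
R_\ell=H_k^\ell+\text{terms of smaller depth}.
\]
Its expansion in the basis \eqref{Sbasis} is again found by subtracting off symbols. So the coefficient of $H_{k-2j}^d$ is a polynomial of weight $\ell-d$ in the parameters. Multiplying by $G^{2\ell}$ we arrive at statement (b).

\begin{theorem}\label{thm:exist}
For every $\ell\ge m\nu+1$, formulas \eqref{M}, \eqref{Q} and \eqref{R} produce an operator of order $2\ell$,
\[
G^{2\ell}R_\ell=\bA_k^\ell+\sum_{d=0}^{\ell-1}\ \sum_{j=0}^{\min(d,m)}c_{jd}\,\bA_{k-2j}^d ,
\]
that commutes with $\bK$ for all values of the parameters. The $c_{jd}$ are polynomials with rational coefficients in $G^2T^2$ and $G^{2\nu}t_\nu,\dots,G^{2k-2}t_{k-1}$.
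\end{theorem}

\subsection{The lowest order}

Assume that $p$ has $n$ distinct nonzero roots. We first look at the case $h=\kappa=0$, which corresponds to $G=\infty$.

Let $R\in\cA$ have depth $d$. The coefficients of $s$, $\Pi$ and $H_\mu+D^2$ now vanish at infinity. So by \eqref{top} there is a polynomial $\Theta$ of degree $d$ such that the coefficients of $R-\Theta(-D^2)$ vanish at infinity. We use Section 3.1 with a small $x>0$ in place of $T$. The function $(R-\Theta(x^2))F_1$ lies in $\cM^+$, because $R$ preserves $W$. Its image under $\iota_\infty$ lies in $W_\infty$. By \eqref{loc} it is zero, that is,
\begin{equation}\label{bisp}
R\,\psi(x,z)=\Theta(x^2)\,\psi(x,z).
\end{equation}
This continues analytically in $x$.

We now use an argument from \cite{DG}. At a root $x_0$ of $p(x^2)$ the potential of $L$ is $2(x-x_0)^{-2}+O(1)$, and $\psi$ has at most a simple pole. The equation $L\psi=v\psi$ then forces
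\[
\psi=\frac{a(z)}{x-x_0}+O(x-x_0).
\]
The residue of $U$ at $x_0$ is an operator with leading term $-\partial_x^{m-1}$, and the functions $\partial_x^jf_\nu(x_0,z)$ of $z$ are linearly independent. So $a\not\equiv0$. The constant terms in \eqref{bisp} give $\Theta'(x_0^2)=0$. Hence $p$ divides $\Theta'$, and either $d=0$ or $d\ge n+1$.

Next keep $T$ and the $t_j$ fixed, put $\kappa=hT^2$, and let $h$ vary. Consider the combinations $R$ of the finitely many nonconstant elements of \eqref{basis} of depth at most $n$. The condition $RW\subset W$ is the linear system $\omega(Rv^i\xi_a,v^j\xi_b)=0$, whose coefficients are polynomials in $h$. At $h=0$ it has only the zero solution, so one of its maximal minors is a nonzero polynomial in $h$. Away from the roots of this minor, $\cA$ has no nonconstant element of depth at most $n$. By \eqref{top} it is then spanned by $1$ and the $R_\ell$.

There is also a weaker bound that has no exceptions. Let $t_\nu\ne0$. The coefficients of $\log v$ in the elements of $W$ fill up the space $\cO e_\epsilon$, so every $R\in\cA$ preserves this space. For $1\le d\le\nu$ the symbol of $H_k^d$ does not vanish at $\sigma=\epsilon$. By \eqref{top}, $\cA$ has no element of such a depth. When $m=1$ we have $\nu=n$, and this bound is the sharp one. Together these arguments give the following result.

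\begin{theorem}\label{thm:sharp}
Suppose that $p$ has $m\nu$ distinct nonzero roots, and fix $T$. For all but finitely many $G$, the identity and the operators $R_\ell$ with $\ell\ge m\nu+1$ form a basis of $\cA$. In particular the lowest order of a nonconstant commuting operator is $2m\nu+2$, and the operator of this order is unique up to a factor and an additive constant. If $m=1$ and $t_\nu\ne0$, this holds for every $G$.
\end{theorem}

By \eqref{bisp}, $R_{n+1}$ tends to a bispectral operator of the same order as $G\to\infty$. This explains the rule by which the orders were guessed in \cite{G21}.

\subsection{The boundary term at the origin}

Let $t_\nu\ne0$, and let $\cH$ be the space of functions $z^{1/2+\epsilon}a(v)$ with $a$ entire. It contains the range of $\bK$, and by Section 5.4 it is preserved by $\cA$. For $\phi,\eta\in\cH$ define
\begin{equation}\label{mass}
\langle\phi,\eta\rangle=\int_0^G\phi\,\eta\,dz+\frac12\Res_{z=0}\frac{\phi\,\eta}{t(z^2)}\,dz .
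\end{equation}
Let $\Lambda$ be the sum of $\log v$ and the polar part of $1/t(v)$ at $v=0$. Let $\Gamma$ be the upper half of the circle $|z|=G$, from $G$ to $-G$. In the variable $v$ it is a full circle, and collapsing it onto the segment $[0,G^2]$ gives
\[
\langle\phi,\eta\rangle=\frac1{2\pi i}\int_\Gamma\Lambda\,\phi\,\eta\,dz .
\]

By \eqref{W} and $2\nu\ge k$ we have $\Lambda\phi\in W$. So for $R\in\cA$ the function $R\Lambda\phi-\Lambda R\phi$ lies in $W$. It has no logarithm, and hence it is $z^{1/2-\epsilon}$ times an entire function of $v$. Its product with $\eta$ has integral zero over $\Gamma$. Also $R$ is symmetric, and it has no boundary terms at $\pm G$ because $s$ and $H$ have none. Thus $\langle R\phi,\eta\rangle=\langle\phi,R\eta\rangle$. Combined with \eqref{id}, this proves the next statement.

\begin{theorem}\label{thm:mass}
Let $t_\nu\ne0$. Every $R\in\cA$ is symmetric for the form \eqref{mass}, and it commutes on all of $\cH$ with the operator $\widehat{\bK}\phi(z)=\langle K(z,\cdot),\phi\rangle$. In particular $R$ preserves the eigenspaces of $\widehat{\bK}$ in $\cH$.
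\end{theorem}

For $\nu=m=1$ the extra term in \eqref{mass} is an ordinary point mass. It is the one known from the fourth order Bessel-type equation of W.~Everitt and C.~Markett \cite{EM}.

\subsection{First example: one Darboux step}

Let $m=1$. Then $k=\nu+1$, $\epsilon=k-2$ and
\[
p(x^2)=x^{2\nu}+p(0),\qquad p(0)=4^\nu\nu!\,(\nu-1)!\,t_\nu .
\]
Write $R_k=P(H_k)+\tilde P(H_\epsilon)$ with $\tilde P(0)=0$. When $t_\nu=0$ we have $\cA=\C[H_k]$, by \eqref{top}. So $t_\nu$ divides $\tilde P$, and by weight $\tilde P(H_\epsilon)$ is a numerical multiple of $t_\nu H_\epsilon$.

For $t_\nu\ne0$ both $R_k$ and $H_\epsilon$ preserve $\cO e_\epsilon$, and hence so does $P(H_k)$. In the $k$-dimensional space $\cO e_{-k}/\cO e_k$, the vector $e_\epsilon$ is then cyclic for $H_k$ and an eigenvector of $P(H_k)$. So $P$ is the characteristic polynomial of $H_k$ on this space, up to an additive constant. Finally the relation $\Theta'=kp$ at $h=\kappa=0$ determines $\tilde P$. The commuting operator of lowest order is therefore
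\begin{equation}\label{one}
\chi_{\nu+1}(\bA_{\nu+1})+(\nu+1)\,G^{2\nu}p(0)\,\bA_{\nu-1},
\end{equation}
where $\chi_k$ is the characteristic polynomial of the tridiagonal matrix of $\bA_k$ in the basis $e_{-k},\dots,e_{k-2}$. For $\nu=1$ and $\nu=2$ we get, up to additive constants,
\[
\bA_2^2-\tfrac32\bA_2+2G^2p(0)\bA_0,
\]
\[
\bA_3^3-\tfrac{29}4\bA_3^2+\tfrac{195-256G^2T^2}{16}\bA_3+3G^4p(0)\bA_1 .
\]
These are the first two operators of \cite{G21}, except that the last term is printed there with $G^2$ in place of $G^4$.

The case $\nu=1$ also shows that the mass in Theorem \ref{thm:mass} is needed. Here $(\widehat{\bK}-\bK)\phi$ is a fixed nonzero function times the coefficient of $e_0$ in $\phi$. This coefficient is $0$ for $e_2$, but it is $-8G^4p(0)$ for the image of $e_2$ under \eqref{one}. So the operator \eqref{one} does not commute with $\bK$ on all of $\cH$.

\subsection{Second example: an exceptional case}

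Let $\nu=m=2$. Then
\[
p(u)=u^4+192t_2u^2+768t_3u-3072t_2^2,
\]
and the generic lowest order is $10$. For $t_2\ne0$ we have $W=\cO e_0+\Lambda\cO e_0$, where
\[
\Lambda=\log v+c_2s^2+c_1s,\qquad c_2=1/t_2,\qquad c_1=-t_3/t_2^2 .
\]
Put $S_j=\frac14(\frac34h-H_{2j})$, so that
\begin{equation}\label{Sj}
S_je_{2i}=(i^2-j^2)e_{2i-2}-h\,i(i+1)e_{2i}-\tfrac14\kappa\,e_{2i+2}.
\end{equation}
Up to an additive constant, the characteristic polynomial of $S_2$ on $\cO e_{-4}/\cO e_4$ is
\[
\chi(\lambda)=\lambda^4+4h\lambda^3+(4h^2-\tfrac52\kappa)\lambda^2-7h\kappa\lambda ,
\]
and that of $S_1$ on $\cO e_{-2}/\cO e_2$ is $\lambda^2$. So $\chi(S_2)$, $S_1^2$, $S_0^2$ and $S_0$ all preserve $\cO e_0$. A combination $R$ of them preserves $W$ exactly when the numbers $\omega(R\Lambda e_{2b},\Lambda e_{2a})$ vanish for $a>b\ge0$. Such a number is the coefficient of $e_{-2a-2}$ in $[R,\Lambda]e_{2b}$. By \eqref{Sj} the only nonzero ones are those in the following table.
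\[
\begin{array}{c|cccc}
(a,b)&(1,0)&(2,0)&(3,0)&(2,1)\\ \hline
\chi(S_2)&12\kappa&192h&-240&144\\
S_1^2&2+(4h^2-\kappa)c_2&-24hc_2&24c_2&0\\
S_0^2&(4h^2-\kappa)c_2-2hc_1&4c_1-32hc_2&36c_2&4c_2\\
S_0&c_1-2hc_2&4c_2&0&0
\end{array}
\]
For the operator
\begin{equation}\label{eight}
\chi(S_2)+64t_2S_1^2-36t_2S_0^2+(48ht_2-36t_3)S_0
\end{equation}
the last three columns give zero, and the first one gives
\[
4\bigl((3t_3/t_2-2h)^2+32t_2-4\kappa\bigr).
\]
Theorem \ref{thm:crit} now yields the last part of statement (c).

\begin{theorem}\label{thm:exc}
Let $\nu=m=2$ and $t_2\ne0$. If
\[
\Bigl(\frac{3t_3}{t_2}-\frac2{G^2}\Bigr)^2+32t_2=\frac{4T^2}{G^2},
\]
then the operator \eqref{eight}, which has order $8$, commutes with $\bK$.
\end{theorem}

For instance one may take $t_2=-1/32$, $t_3=0$, $T=1$ and $G^2=2\sqrt2-2$. Then $p(u)=u^4-6u^2-3$ has four distinct roots, none of them in $[0,1]$. So the exceptional values of $G$ in Theorem \ref{thm:sharp} do occur.

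\section{Final comments}

By Theorems \ref{thm:form} and \ref{thm:exist}, $\cA$ is the coordinate ring of an irreducible affine curve that is completed by one smooth point. Its arithmetic genus is the number of even orders missing from $\cA$. This number is always at most $m\nu$, and it equals $m\nu$ in the situation of Theorem \ref{thm:sharp}. For $\nu=m=1$ the generators have orders $4$ and $6$, as in the first Airy example of \cite{CGYZ}.

We have not determined when the curve is smooth, nor the full set of exceptional parameters for $m\ge2$. The construction in Section 5.2 uses the fact that $W$ is stable under multiplication by $v$. This fails for most of the Darboux transformations in \cite{CY}, and finding the lowest order for those would require a further idea.

\end{document}
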